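\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\vv}{\mathbf v}
\newcommand{\xx}{\mathbf x}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\vg}{\mathbf g}
\newcommand{\vt}{\mathbf t}
\newcommand{\vn}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\ndiv}{\nabla\cdot}
\newcommand{\avg}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Subsonic irrotational flow around bodies with two protruding corners:
existence and uniqueness of the angle of attack}
\author{Claude}
\date{Autonomous unpublished manuscript}
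\maketitle

\begin{abstract}
We determine all uniformly subsonic irrotational flows of a polytropic gas around a piecewise smooth planar body with exactly two protruding corners. For each positive Mach number at infinity below a critical value there is exactly one such flow, up to reversal, and hence exactly one possible angle of attack. At and above the critical value there is none. No symmetry, thinness or smallness is assumed. Previous non-existence theorems, due to Elling, required special profiles or low Mach numbers. For mirror-symmetric bodies the flow at infinity is parallel to the line through the corners. In general its direction varies with the Mach number.
\end{abstract}

\section{Summary}

A corner of a solid body in a planar flow is called \emph{protruding} if its angle, measured through the fluid, exceeds $180^\circ$. Irrotational velocity fields tend to be unbounded at such corners, whereas a subsonic velocity is bounded. The number of protruding corners therefore governs the existence of steady subsonic potential flow.

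With one protruding corner the circulation can be adjusted to keep the velocity bounded. This is the Kutta-Joukowsky condition, whose compressible theory is due to Shiffman \cite{shiffman}, Bers \cite{bers} and Finn and Gilbarg \cite{fg}. With three or more, Elling \cite{elling-three} proved for piecewise analytic bodies that the only uniformly subsonic flow is the trivial one, $\vv=0$.

Two protruding corners are the borderline case, since a flat plate admits the constant flow parallel to it. Elling \cite{elling-two} proved that there is no nontrivial uniformly subsonic flow with horizontal velocity at infinity in three situations:
\begin{enumerate}
\item the body is symmetric across the horizontal axis and the corners are off the axis;
\item the corners are the highest and the lowest point of a body of positive height;
\item there is no such incompressible flow with bounded velocity, and the Mach number is everywhere below a small threshold depending on the body.
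\end{enumerate}
He also gave a parameter count: two corners impose two conditions on one circulation, so flows should be exceptional for every profile. A result for arbitrary profiles and Mach numbers was left open; see also the survey \cite{elling-survey}.

In this article we give the complete answer (Theorem \ref{th:main}). For each body with exactly two protruding corners there are a number $\hat M\in{]0,1]}$ and a continuous function $\hat\theta$ so that a nontrivial uniformly subsonic flow with Mach number $M_\infty$ and direction $\theta_\infty$ at infinity exists \emph{if and only if}
\[ 0<M_\infty<\hat M\qquad\text{and}\qquad \theta_\infty\equiv\hat\theta(M_\infty)\pmod\pi. \]
The flow is unique, its speed along the body increases strictly with $M_\infty$, and its maximal Mach number tends to $1$ as $M_\infty\nearrow\hat M$. Thus $\hat\theta$ is a compressible counterpart of Theodorsen's ideal angle of attack \cite{theodorsen}.

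If the body has an axis of symmetry, then $\hat\theta$ is the direction of the line through the corners (Theorem \ref{th:symmetry}). This settles the inclined K\'arm\'an-Trefftz lenses, some of which \cite{elling-two} could treat only at low Mach number. For other bodies $\hat\theta$ need not be constant, so the third result above becomes false if its restriction on the Mach number is simply dropped (Theorem \ref{th:varies}).

The proof has two parts. First we show that the flows form a single curve, up to reversal. Here we adapt known ideas: the quasiconformal representation and fixed point method of Bers \cite{bers}, the study of differences of stream functions in \cite{fg}, and the observation in \cite{elling-two} that a solution with bounded gradient changes sign at each protruding corner.

The second part is to show that the curve never returns to an earlier value of $M_\infty$. Otherwise the linearized equation would have a solution that turns the velocity at infinity without changing its magnitude. In isothermal coordinates this solution and the stream function become dipoles with perpendicular axes, solving two different Schr\"odinger equations in the hyperbolic plane. (For the stream function this is the normal form familiar from the hodograph method, see \cite{bergman}.) Both potentials obey bounds independent of the body and the Mach number, even near the sonic state. We deduce that the two axes are less than $40^\circ$ and $50^\circ$ away from one common direction, so they cannot be perpendicular.

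As in \cite{elling-two} we consider only polytropic gas and uniformly subsonic flow. Plates, outward cusps and any finite number of receding corners are permitted, but not corners with zero fluid angle.

\section{Background}

\subsection{Potential flow and stream function}

Let $\varrho$ be the density, $\varrho^\gamma$ with $\gamma>1$ the pressure, $c$ the sound speed and $\vv$ the velocity. We identify $\R^2$ with the complex plane, $z=x+iy$, and write $\vv=qe^{i\theta}$. Steady irrotational flow satisfies
\begin{equation}\label{eq:flow}
\ndiv(\varrho\vv)=0,\qquad \nabla\times\vv=0,\qquad \frac{q^2}2+\frac{c^2}{\gamma-1}=\text{const}.
\end{equation}
The constant can be scaled to any positive value and is fixed from now on. Then $\varrho$ and the Mach number $M=q/c$ are functions of $q$, with
\begin{equation}\label{eq:bernoulli}
\frac{d\log\varrho}{d\log q}=-M^2,\qquad \frac{d(M^2)}{d\log q}=M^2\big(2+(\gamma-1)M^2\big).
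\end{equation}
Let $q_*$ be the speed at which $M=1$. For $q<q_*$ put $\beta=\sqrt{1-M^2}$.

The \emph{stream function} is defined by $\nabla\psi=\varrho\vv^\perp$, where $\perp$ is rotation by $+\pi/2$. Since $d(\varrho q)/dq=\varrho\beta^2$, subsonic states correspond to $\nabla\psi$ in an open disk, on which $\vv^\perp=\vg(\nabla\psi)$ for a smooth $\vg$. Now \eqref{eq:flow} reads $\ndiv\vg(\nabla\psi)=0$. With $\vt=\vv/q$ and $\vn=\vt^\perp$ we have
\begin{equation}\label{eq:N}
\vg(\nabla\psi)=\frac\beta\varrho N\nabla\psi,\qquad
\vg'(\nabla\psi)=\frac1{\varrho\beta}N,\qquad
N=\beta\,\vt\otimes\vt+\beta^{-1}\vn\otimes\vn,
\end{equation}
where $N=I$ if $q=0$.

\subsection{Hodograph variable}

Define
\[ s=\int_{q_*}^q\beta\,\frac{dq}q<0,\qquad w=e^{s-i\theta}. \]
Since $e^s/q$ is a smooth positive function of $q^2$, the map $\vv\mapsto w$ is a diffeomorphism from $\{q<q_*\}$ onto the unit disk $\D$. Where $q\ne0$, the differential equations in \eqref{eq:flow} are equivalent to $\beta\partial_\vt s+\partial_\vn\theta=0$ and $\beta\partial_\vt\theta=\partial_\vn s$, that is, to $\partial_\vn w=i\beta\partial_\vt w$. This is the Beltrami equation
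\begin{equation}\label{eq:beltrami}
w_{\bar z}=\mu(w)w_z,\qquad \mu(w)=\frac{1-\beta}{1+\beta}e^{2i\theta}=\frac{M^2e^{2i\theta}}{(1+\beta)^2}.
\end{equation}
The function $\mu$ is smooth on $\D$, and for smooth fields the equivalence extends to stagnation points by continuity. Incompressible flow corresponds to $w=qe^{-i\theta}$ and $\mu=0$.

If $\chi$ is a quasiconformal map with $\chi_{\bar z}=\mu(w)\chi_z$, then $D\chi\,N\,D\chi^T=(\det D\chi)I$. Hence in the \emph{isothermal coordinate} $\chi$ an equation $\ndiv(\sigma N\nabla u)=0$, with scalar $\sigma$, becomes $\ndiv(\sigma\nabla u)=0$.

\subsection{Quasiconformal maps}

We use the following classical results \cite{ahlfors,ab,lv}.
\begin{itemize}
\item[(Q1)] For measurable $\mu$ on $\D$ with $|\mu|\le\kappa<1$ there is a unique quasiconformal homeomorphism $f$ of $\cD$ with $f_{\bar\zeta}=\mu f_\zeta$, $f(0)=0$ and $f(1)=1$. Every $W^{1,2}_{\rm loc}$ solution of the same equation on a subdomain is a holomorphic function of $f$.
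\item[(Q2)] (Mori) $f$ and $f^{-1}$ are H\"older continuous with exponent $(1-\kappa)/(1+\kappa)$ and constant $16$.
\item[(Q3)] If $\mu_j\to\mu$ uniformly, then $f_j\to f$ uniformly. If moreover $\mu=0$, then $\partial_\zeta f_j\to1$ in $L^p(\D)$ for each $p<\infty$.
\item[(Q4)] (Teichm\"uller-Wittich-Belinskii) If $f$ is quasiconformal near $0$, $f(0)=0$, and $f_{\bar\zeta}/f_\zeta=O(|\zeta|^\eta)$ for some $\eta>0$, then $f(\zeta)/\zeta$ has a finite nonzero limit at $0$.
\end{itemize}

\section{Assumptions, representation and behaviour at infinity}\label{sec:assumptions}

The body $B$ is a compact connected set with more than one point whose complement $\Omega$, the fluid domain, is connected. Let $Z:\D\to\Omega\cup\{\infty\}$ be conformal with $Z(0)=\infty$. We assume that $B$ is piecewise smooth in the following sense. The map $Z$ extends continuously to $\partial\D$, and finitely many \emph{vertices} $\zeta_j$ divide $\partial\D$ into closed arcs. Each arc is mapped injectively onto a curve that has H\"older continuous unit tangent and is $C^\infty$ except perhaps at its endpoints. The fluid angles $\Theta_j$ at the vertices lie in $]0,2\pi]$, and \emph{exactly two of them exceed $\pi$}.

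Boundary points are identified with points of $\partial\D$, so the two sides of a plate are distinguished. Those that are not vertices are called \emph{smooth}. The map $Z$ is a smooth local diffeomorphism up to the smooth points, and $|Z'|$ is comparable to $|\zeta-\zeta_j|^{\Theta_j/\pi-1}$ near $\zeta_j$ \cite[Chapter 3]{pommerenke}. We write $\partial_n$ for the inner normal derivative, pointing into $\Omega$ or $\D$.

A \emph{flow} is a solution of \eqref{eq:flow} with $\sup_\Omega M<1$ whose stream function vanishes on $\partial B$ (the slip condition) and is $C^\infty$ in $\Omega$ and up to the smooth boundary points. Uniformly subsonic weak solutions have this regularity, see \cite[Section 3]{elling-two}. Nothing more is assumed at corners or at infinity.

The protruding corners divide $\partial\D$ into two open arcs $\Sigma_+$ and $\Sigma_-$. Let $e^{i\vartheta}$ be the unit tangent of $\partial B$ that has the fluid to its left on $\Sigma_+$ and to its right on $\Sigma_-$. On both arcs it leads from the same protruding corner to the other. When $\zeta$ runs once counterclockwise around $\partial\D$, the tangent of the path $Z(\zeta)$ turns by $-2\pi$, including jumps $\pi-\Theta_j$. Adding $\pi$ at each protruding corner, we can therefore choose $\vartheta$ as a \emph{single-valued} piecewise H\"older function on $\partial\D$, with jumps $\pi a_j$, where
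\[ a_j=\begin{cases}1-\Theta_j/\pi,&\Theta_j\le\pi,\\ 2-\Theta_j/\pi,&\Theta_j>\pi,\end{cases}
\qquad\text{so that}\quad 0\le a_j<1. \]

Let a Beltrami coefficient $\mu$ on $\Omega$ with $|\mu|\le\kappa<1$ be given. Apply (Q1) to $(\mu\circ Z)\overline{Z'}/Z'$ to obtain $f$. Then $\chi=f\circ Z^{-1}$ maps $\Omega$ onto $\D\setminus\{0\}$ and solves $\chi_{\bar z}=\mu\chi_z$. Let $E$ be the zero-free holomorphic function on $\D$ with $|E(0)|=1$ whose argument is the Poisson integral of $-\vartheta\circ f^{-1}$.

\begin{proposition}\label{prop:rep}
\emph{(a)} $E$ and $E\circ f$ are H\"older continuous on $\cD$, with exponent and norm controlled by $B$ and $\kappa$. They depend continuously on $\mu$ in the uniform norms.

\emph{(b)} For a flow, construct $\chi$ and $E$ from $\mu=\mu(w)$. Then
\begin{equation}\label{eq:rep} w=\lambda\,E\circ\chi\qquad\text{for some }\lambda\in\R. \end{equation}
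The same holds, with $\mu=0$, for incompressible flows with bounded velocity.
\end{proposition}
\begin{proof}
(a) On the circle, $\arg(1-\zeta/f(\zeta_j))$ is a linear function of arc length except for a jump $-\pi$ at $f(\zeta_j)$. Thus
\begin{equation}\label{eq:E} E(\zeta)=e^{H(\zeta)}\prod_j\big(1-\zeta/f(\zeta_j)\big)^{a_j}, \end{equation}
where $\Re H(0)=0$ and the boundary values of $\Im H$ have no jumps. By (Q2) they are uniformly H\"older, and by Privalov's theorem on conjugate functions so is $H$. If $\mu_j\to\mu$, then by (Q3) the boundary arguments converge boundedly almost everywhere. Hence $E_j\to E$ in $\D$, and uniformly by the H\"older bound.

(b) By (Q1), $w\circ\chi^{-1}$ is bounded and holomorphic in $\D\setminus\{0\}$, hence in $\D$. By the slip condition $(w\circ\chi^{-1})/E$ has continuous real boundary values except at the points $f(\zeta_j)$. Reflection extends it to the Riemann sphere without these points. Near them it is $O(|\zeta-f(\zeta_j)|^{-a_j})$ by \eqref{eq:E}. Since $a_j<1$ the singularities are removable, so the function is a real constant.
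\end{proof}

We call a flow \emph{positive} if $\lambda>0$. Each nontrivial flow is positive after replacing $\vv$ by $-\vv$ if necessary. A positive flow has no stagnation points except possibly at vertices, has a limit $\vv_\infty\neq0$ at infinity, and satisfies $\pm\partial_n\psi>0$ at the smooth points of $\Sigma_\pm$.

By (a) we have, with $C,\eta>0$ depending only on $B$ and on a bound for $\sup M$,
\begin{equation}\label{eq:holder} |\vv-\vv_\infty|\le C|\xx|^{-\eta}\qquad\text{for large }|\xx|. \end{equation}
Rotate coordinates so that $\vv_\infty$ is horizontal. Then (Q4) applies to $\chi$ as a function of $1/(x+i\beta_\infty y)$. Together with \eqref{eq:rep} it gives
\begin{equation}\label{eq:infinity}
x+i\beta_\infty y=\frac{C_0+o(1)}{\chi}\quad\text{with }C_0\ne0,\qquad \vv-\vv_\infty=O(|\xx|^{-1}).
\end{equation}

\section{Comparison}

We need a divergence-form variant of the corner principle in \cite[Section 4]{elling-two}.

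\begin{proposition}\label{prop:corner}
Let $u>0$ solve $\ndiv(A\nabla u)=0$ in a circular sector with vertex $0$ and angle greater than $\pi$. Assume $A$ is symmetric, uniformly elliptic and has a limit at $0$. Then $u$ is not $O(|\xx|)$.
\end{proposition}
\begin{proof}
After a linear change of coordinates $A(0)=I$, and the angle $\Theta$ of the sector still exceeds $\pi$. Let $e$ be the unit vector on its bisector and let $\pi/\Theta<a<1$. If $u=O(|\xx|)$, then there are $r_j\to0$ with $u(2r_je)\ge2^au(r_je)$, since otherwise $u$ would be at least a positive multiple of $|\xx|^a$ along a dyadic sequence. By Harnack's inequality and interior estimates, a subsequence of $u(r_j\xx)/u(r_je)$ converges to a positive harmonic function $h$ on the infinite sector, with $h(2e)\ge2^ah(e)$. But Harnack's inequality for the half-plane, transplanted by $z^{\pi/\Theta}$, gives $h(2e)\le2^{\pi/\Theta}h(e)$.
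\end{proof}

\begin{proposition}\label{prop:order}
Let $d=\psi_1-\psi_0$ be the difference of two distinct flows. Then $\nabla d(\infty)\ne0$. After exchanging the flows if necessary, $\pm\partial_nd>0$ at all smooth points of $\Sigma_\pm$. In particular, of two distinct positive flows one is strictly faster than the other at every smooth boundary point.
\end{proposition}
\begin{proof}
The function $d$ has bounded gradient, vanishes on $\partial B$, and solves
\begin{equation}\label{eq:difference}
\ndiv(A\nabla d)=0,\qquad A=\int_0^1\vg'\big((1-t)\nabla\psi_0+t\nabla\psi_1\big)\,dt.
\end{equation}
Here $A$ is uniformly elliptic, smooth away from vertices, and continuous at vertices by Proposition \ref{prop:rep}. By unique continuation, $d$ does not vanish on an open set and $\partial_nd$ does not vanish on a boundary arc. By the strong maximum principle and Proposition \ref{prop:corner}, both protruding corners lie in the closures of both $\{d>0\}$ and $\{d<0\}$. By the maximum principle all components of these two sets are unbounded.

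Suppose $\nabla d(\infty)=0$. Each large circle contains a zero of $d$, and $\nabla d=O(|\xx|^{-1})$ by \eqref{eq:infinity}, so $d$ is bounded. Testing \eqref{eq:difference} with $\phi^2d$ gives $\int\phi^2|\nabla d|^2\le C\int|\nabla\phi|^2$ for $\phi\in C_c^\infty(\R^2)$. Logarithmic cutoffs $\phi$ yield $d=0$, a contradiction.

So we may rotate to make $\nabla d(\infty)=(0,a)$ with $a>0$. For large $R$ we have $d_y>0$ outside the square $[-R,R]^2$, and $\pm d>0$ on $\{\pm y\ge\max(|x|,R)\}$. Every point of $\{d>0\}$ outside the square is therefore joined to $\{y\ge\max(|x|,R)\}$ by a vertical segment in $\{d>0\}$. Hence $\{d>0\}$ is connected, and likewise $\{d<0\}$.

Now regard $d$ as a function on $\cD\setminus\{0\}$. If $\partial_nd>0$ at two smooth points, they can be joined by a simple arc in $\{d>0\}$. By the Jordan curve theorem, the closure of $\{d<0\}$ then meets at most one of the two open boundary arcs between them. The same holds with the signs reversed.

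Consequently $\partial_nd$ cannot take positive values on both $\Sigma_+$ and $\Sigma_-$, since two such points separate the protruding corners. The same goes for negative values. After an exchange, $\pm\partial_nd>0$ on a dense subset of $\Sigma_\pm$. If $\partial_nd=0$ at a smooth point of $\Sigma_+$, then by Hopf's lemma that point is in the closure of $\{d<0\}$. But it is separated from the protruding corners by two points of $\Sigma_+$ with $\partial_nd>0$, which is impossible. The arc $\Sigma_-$ is treated alike.

The last claim follows because positive flows have $\partial_n\psi=\pm\varrho q$ on $\Sigma_\pm$.
\end{proof}

\section{The curve of flows}

In this section $w$ is regarded as a function on $\cD$ by means of $Z$, with maximum norm $\|w\|$. Fix a smooth boundary point $\zeta_*$ and put
\[ \Lambda(w)=\frac{\|w\|}{1-\|w\|}+|w(\zeta_*)|. \]

\begin{proposition}\label{prop:curve}
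For each $t>0$ there is exactly one positive flow $w_t$ with $\Lambda(w_t)=t$. It depends continuously on $t$ in $C^0(\cD)$. Its maximal Mach number tends to $0$ as $t\to0$ and to $1$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Let $X=\{w\in C^0(\cD):\|w\|\le t/(1+t)\}$. For $w\in X$ construct $f$ and $E$ from $\mu(w)$. Set $\mathcal Tw=\lambda E\circ f$, where $\lambda\in{]0,1/\|E\|[}$ is the unique number with $\Lambda(\mathcal Tw)=t$. Then $\mathcal Tw\in X$ and $\lambda<1$. By Proposition \ref{prop:rep}(a) the map $\mathcal T$ is continuous with precompact range, so by Schauder's theorem it has a fixed point $w$.

This $w$ is a H\"older continuous $W^{1,2}_{\rm loc}$ solution of \eqref{eq:beltrami}, hence smooth in $\Omega$ by elliptic regularity. The corresponding $\vv$ solves \eqref{eq:flow}, is uniformly subsonic, and equals $qe^{i\vartheta}$ on the boundary. The singularities of $Z'$ at the vertices are integrable along the circle. Thus the tangential derivative of $\psi\circ Z$ on $\{|\zeta|=r\}$ tends to $0$ in $L^1$ as $r\to1$. So $\psi$ is single-valued, and zero on $\partial B$ after subtracting a constant. It has H\"older continuous gradient up to the smooth boundary points, hence is $C^\infty$ there by Schauder theory. We have found a positive flow.

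By \eqref{eq:rep}, $|w|$ attains its maximum on the boundary. So Proposition \ref{prop:order} shows that distinct positive flows have distinct values of $\Lambda$. If $t_j\to t>0$, then $(w_{t_j})$ is precompact, and each limit point is a fixed point for the parameter $t$, hence equals $w_t$. Finally $t-1\le\|w_t\|/(1-\|w_t\|)\le t$ gives the two limits.
\end{proof}

\section{The axis of a dipole}

This section concerns only linear equations. The hyperbolic gradient and Laplacian on $\D$ are
\[ \nabla_H=\tfrac12(1-|\zeta|^2)\nabla,\qquad \Delta_H=\tfrac14(1-|\zeta|^2)^2\Delta. \]
We study $\Delta_H\Psi=W\Psi$ for smooth potentials $W$ in one of two classes, each with its own constants:
\[
\begin{array}{lllll}
\text{class I:}& -0.144\le W\le0,\quad&\eps=0.25,\quad&S_0=0.34,\quad&\varphi_0=40^\circ;\\[2pt]
\text{class II:}& 0\le W\le 0.25,&\eps=0.34,&S_0=0.42,&\varphi_0=50^\circ.
\end{array}
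\]
In both cases $\sin(\varphi_0/2)>S_0$. Also, $-\Delta+4W/(1-|\zeta|^2)^2$ is coercive on $H^1_0(\D)$, by the Hardy inequality $\int|\nabla u|^2\ge\int u^2/(1-|\zeta|^2)^2$.

Write $\zeta=e^{-\tau}\omega$ with $|\omega|=1$. For unit vectors $\xi$ define
\[ k_\xi=\frac{\alpha\xi-\omega}{\cosh\tau-\xi\cdot\omega},\qquad \alpha=\frac\tau{\sinh\tau},\qquad
\avg h=\frac1{2\pi}\int_0^\infty\!\!\int_{|\omega|=1}h\,|d\omega|\,d\tau. \]
As usual $h_\pm=\max(\pm h,0)$.

\begin{proposition}\label{prop:kernel}
Let $\nu,\xi$ be unit vectors, $p=\nu\cdot\xi$ and $S=|\nu-\xi|/2$, so that $p=1-2S^2$. Then $\avg{k_\xi}=\xi$, and
\begin{align}
\avg{(\nu\cdot k_\xi)_-}&\le\min\{0.9-0.67p,\ 1.19-p_+\},\label{eq:k1}\\
\avg{(\nu\cdot k_\nu-\nu\cdot k_\xi)_-}&\le1.52S-1.44S^2+0.19.\label{eq:k2}
\end{align}
\end{proposition}
\begin{proof}
1. For $n\ge0$ the mean over $\omega$ of $\omega^n/(\cosh\tau-\xi\cdot\omega)$ is $e^{-n\tau}\xi^n/\sinh\tau$. The integrals $I_n=\int_0^\infty(1-\alpha)e^{-n\tau}d\tau/\sinh\tau$ have the values
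\[ I_0=2\log2-1<0.387,\quad I_1=\frac{\pi^2}4-1-2\log2<0.082,\quad I_2=\frac{\pi^2}6-3+2\log2<0.032. \]
Since $\int_0^\infty(1-e^{-\tau})d\tau/\sinh\tau=2\log2$, we get $\avg{k_\xi}=(2\log2-I_0)\xi=\xi$.

2. Let $p=\cos\varphi$ with $0\le\varphi\le\pi/2$. We claim
\begin{equation}\label{eq:k0}
\Big\langle\frac{\alpha\,(\nu\cdot(\xi-\omega))_-}{\cosh\tau-\xi\cdot\omega}\Big\rangle\le\min\{1-p,\ 0.76-0.72p\}.
\end{equation}
Take $\xi=1$, $\nu=e^{i\varphi}$ and $\omega=e^{2it}$ with $0<t<\pi$. Then $\nu\cdot(\omega-\xi)=2\sin t\sin(\varphi-t)$. Using $\alpha\le1/\cosh(\tau/2)$ and substituting $u=\sinh(\tau/2)$,
\[ \int_0^\infty\frac{\alpha\,d\tau}{\cosh\tau-\cos2t}\le\int_0^\infty\frac{du}{(1+u^2)(u^2+\sin^2t)}=\frac\pi{2\sin t\,(1+\sin t)}. \]
So the left side of \eqref{eq:k0} is at most
\[ J(\varphi)=\int_0^\varphi\frac{\sin(\varphi-t)}{1+\sin t}\,dt=\sin\varphi\,\log(1+\sin\varphi)+(1-\varphi)\cos\varphi+\sin\varphi-1. \]
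Clearly $J\le1-p$. The function $Y=J+0.72\cos\varphi\le1$ satisfies $Y''=(1+\sin\varphi)^{-1}-Y\ge-\frac12$. At $0,\frac\pi6,\frac\pi3,\frac\pi2$ its values are at most $0.72$, $0.7389$, $0.7427$, $0.6932$. Linear interpolation gives $Y\le0.7427+\frac1{16}(\pi/6)^2<0.76$, which proves \eqref{eq:k0}.

3. Split $\alpha\xi-\omega=\alpha(\xi-\omega)-(1-\alpha)\omega$. From $u_+\le\frac u2+\frac{u^2+1/2}{2\sqrt2}$ with $u=\nu\cdot\omega$ we get, for $p\ge0$,
\[ \Big\langle\frac{(1-\alpha)(\nu\cdot\omega)_+}{\cosh\tau-\xi\cdot\omega}\Big\rangle
\le\frac{I_0}{2\sqrt2}+\frac{I_1p}2+\frac{I_2(2p^2-1)}{4\sqrt2}\le0.137+0.047p. \]
Adding \eqref{eq:k0} yields \eqref{eq:k1} for $p\ge0$. For $p<0$ use $\avg{(\nu\cdot k_\xi)_-}=\avg{(-\nu\cdot k_\xi)_-}+|p|$.

4. Let $u=\nu\cdot k_\nu$. Then $u\le(1+\alpha)/(1+\cosh\tau)\le\alpha$, because $\alpha\cosh\tau\ge1$. The definition of $k$ gives
\[ \nu\cdot k_\nu-\nu\cdot k_\xi=\frac{(\xi-\nu)\cdot(\alpha\xi-u\omega)}{\cosh\tau-\xi\cdot\omega}. \]
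Write $\xi-\nu=2Se$ with $|e|=1$ and $e\cdot\xi=S$. Where $u\ge0$, the numerator is at least $2Su\,e\cdot(\xi-\omega)\ge-2S\alpha(e\cdot(\xi-\omega))_-$. Where $u<0$, it is at least $|u|(\xi-\nu)\cdot\omega\ge-|u|(\cosh\tau-\xi\cdot\omega)$. By \eqref{eq:k0} with $e$ in place of $\nu$, the left side of \eqref{eq:k2} is thus at most $2S(0.76-0.72S)+\avg{u_-}$. Finally $\avg{u_-}\le0.19$ by \eqref{eq:k1}.
\end{proof}

We use these bounds to compare the Martin kernel of $\Delta_H-W$ with the Poisson kernel $P_\xi=(1-|\zeta|^2)/|\xi-\zeta|^2$.

\begin{proposition}\label{prop:martin}
Let $W$ be of class I or II and compactly supported in $\D$. For each $\xi\in\partial\D$ there is a positive solution $K_\xi$ of $\Delta_HK_\xi=WK_\xi$ so that $K_\xi-P_\xi$ is smooth on $\cD$ and zero on $\partial\D$. It satisfies
\begin{equation}\label{eq:m0} |\nabla_H\log(K_\xi/P_\xi)|\le\eps\qquad\text{in }\D. \end{equation}
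The vectors $n_\xi=\nabla_H\log K_\xi(0)$ satisfy
\begin{align}
|n_\xi-\ell\xi|&\le\ell/3,\label{eq:m1}\\
\nu\cdot(n_\nu-n_\xi)&\ge0.01\qquad\text{if }\nu\in\partial\D,\ |\nu-\xi|\ge2S_0,\label{eq:m2}
\end{align}
where $\ell>0$ depends only on the class.
\end{proposition}
\begin{proof}
By coercivity there is a unique $u\in H^1_0(\D)$ with $\Delta_Hu-Wu=WP_\xi$, and it is smooth on $\cD$. Put $K_\xi=P_\xi+u$. The quotient $K_\xi/P_\xi=1+|\xi-\zeta|^2u/(1-|\zeta|^2)$ is smooth on $\cD$ and equals $1$ at $\xi$. Hence $(K_\xi)_-\in H^1_0(\D)$, and using it as a test function shows $K_\xi\ge0$. By the strong maximum principle and Hopf's lemma the quotient is positive on $\cD$.

So $\phi_\xi=\log(K_\xi/P_\xi)$ is smooth on $\cD$ and $O(|\xi-\zeta|^2)$, and
\[ \Delta_H(P_\xi\phi_\xi)=P_\xi\big(W-|\nabla_H\phi_\xi|^2\big). \]
The function $P_\xi\phi_\xi$ vanishes on $\partial\D$ and has bounded Euclidean Laplacian, so it is given by Green's formula. In the coordinates $\tau,\omega$, the Green function of $\D$ at $0$ is $\tau/2\pi$, and its hyperbolic gradient at $0$ is $\omega\sinh\tau/2\pi$. The hyperbolic area element is $|d\omega|\,d\tau/\sinh^2\tau$, and $P_\xi=\sinh\tau/(\cosh\tau-\xi\cdot\omega)$. Since $\nabla_HP_\xi(0)=\xi$, we obtain
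\begin{equation}\label{eq:formula}
n_\xi-\xi=\nabla_H\phi_\xi(0)=\big\langle k_\xi\,(W-|\nabla_H\phi_\xi|^2)\big\rangle.
\end{equation}

Assume for the moment that \eqref{eq:m0} holds. Then $W-|\nabla_H\phi_\xi|^2$ takes values in
\begin{equation}\label{eq:range} [-0.2065,\,0]\quad\text{(class I)},\qquad[-0.1156,\,0.25]\quad\text{(class II)}. \end{equation}
For a unit vector $\nu$ and $p=\nu\cdot\xi$, we have $\avg{(\nu\cdot k_\xi)_+}=p+\avg{(\nu\cdot k_\xi)_-}$. So \eqref{eq:formula} and \eqref{eq:k1} give
\[ \nu\cdot\nabla_H\phi_\xi(0)\le
\begin{cases}0.2065\cdot1.19<0.246&\text{(class I)},\\ 0.25p+0.3656\,(0.9-0.67p)<0.335&\text{(class II)}.\end{cases} \]
Automorphisms of $\D$ preserve the classes and carry Poisson kernels to multiples of Poisson kernels, so the same bounds hold at every point. Thus $\sup|\nabla_H\phi_\xi|$ cannot equal $\eps$. For the potentials $tW$, $0\le t\le1$, this supremum is continuous in $t$, because $u$ is continuous in $C^2(\cD)$, and it vanishes at $t=0$. This proves \eqref{eq:m0}.

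By \eqref{eq:k1}, $\avg{|\nu\cdot k_\xi|}\le1.8$. Let $\ell-1$ be the midpoint of the interval \eqref{eq:range}. Then \eqref{eq:formula} bounds $|n_\xi-\ell\xi|$ by $0.9$ times the length of that interval. In class I this is less than $0.19$, with $\ell>0.89$. In class II it is less than $0.33$, with $\ell>1$. This proves \eqref{eq:m1}.

Finally let $S=|\nu-\xi|/2$ and $h=\nu\cdot k_\nu-\nu\cdot k_\xi$, so that $\avg h=2S^2$. By \eqref{eq:formula} and \eqref{eq:k1},
\begin{align*}
\nu\cdot(n_\nu-n_\xi)&\ge2S^2+\avg{hW}-\eps^2\big(\avg{(\nu\cdot k_\nu)_+}+\avg{(\nu\cdot k_\xi)_-}\big)\\
&\ge2S^2+\avg{hW}-\eps^2(1.42+1.34S^2).
\end{align*}
In class I we have $\avg{hW}\ge-0.144(\avg{h_-}+2S^2)$, and in class II we have $\avg{hW}\ge-0.25\avg{h_-}$. Inserting \eqref{eq:k2} gives the lower bounds
\[ 1.83S^2-0.22S-0.117\quad\text{(class I)},\qquad 2.2S^2-0.38S-0.212\quad\text{(class II)}. \]
Each is increasing for $S\ge S_0$ and exceeds $0.01$ at $S_0$.
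\end{proof}

\begin{proposition}\label{prop:dipole}
Let $W$ be of class I or II, with $W/(1-|\zeta|)^2$ bounded near each point of $\partial\D$ outside a finite set. Let $\Psi\in C^1(\cD\setminus\{0\})$, $\Psi\not\equiv0$, solve $\Delta_H\Psi=W\Psi$ in $\D\setminus\{0\}$, with $\Psi=0$ on $\partial\D$ and
\[ \Psi=\frac{\vb\cdot\zeta}{|\zeta|^2}+o(|\zeta|^{-1})\qquad\text{as }\zeta\to0. \]
Assume $\partial_n\Psi\ge0$ on an open arc $\Sigma$ of length in $]0,2\pi[$ and $\partial_n\Psi\le0$ on its complement. Then $\vb\ne0$, and the angle between $\vb$ and the midpoint of $\Sigma$ is less than $\varphi_0$.
\end{proposition}
\begin{proof}
Put $V=4W/(1-|\zeta|^2)^2$. As $\Psi=O(|\zeta|^{-1})$, the distribution $(\Delta-V)\Psi$, which is supported at $0$, has order at most one. The expansion determines its leading part:
\[ (\Delta-V)\Psi=2\pi(\vb\cdot\nabla\delta_0+b_0\delta_0)\qquad\text{for some }b_0\in\R. \]
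Multiply $W$ by cutoff functions increasing to $1$ to obtain compactly supported $W^j$ of the same class, with corresponding $V^j$, $K^j_\xi$ and $n^j_\xi$. In the rest of the proof $\xi,\xi'$ lie outside the finite exceptional set.

As $r\to1$, the integral of $K_\xi^j\partial_r\Psi-\Psi\partial_rK_\xi^j$ over $\{|\zeta|=r\}$ tends to $-2\pi\partial_n\Psi(\xi)$. Indeed $K^j_\xi-P_\xi$ contributes nothing in the limit. Nor does $\Psi\partial_rP_\xi$, since $\Psi/(1-r)$ is continuous up to the circle while $(1-r)\partial_rP_\xi$ is $O(P_\xi)$ and has mean zero. So Green's identity reads
\begin{equation}\label{eq:green}
2\vb\cdot n^j_\xi-b_0=\frac{\partial_n\Psi(\xi)}{K^j_\xi(0)}+\frac1{2\pi}\int_\D(V-V^j)\,\Psi\,\frac{K^j_\xi}{K^j_\xi(0)}\,dA.
\end{equation}
By \eqref{eq:m0}, $K^j_\xi/K^j_\xi(0)\le2P_\xi(1-|\zeta|)^{-\eps}$. Near the circle the integrand is therefore $O((1-|\zeta|)^{-\eps})$, uniformly in $j$. Near $\xi$ this holds because $V$ and $\Psi P_\xi$ are bounded, and elsewhere because $\Psi P_\xi=O((1-|\zeta|)^2)$. By dominated convergence the integral tends to $0$.

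If $\vb=0$, then \eqref{eq:green} and the sign condition force $b_0=0$. Then $\Psi$ is a solution in $H_0^1(\D)$, hence zero by coercivity, which was excluded. So $\nu=\vb/|\vb|$ is defined, and \eqref{eq:green} gives
\begin{equation}\label{eq:sign}
\liminf_{j\to\infty}\ \nu\cdot(n^j_\xi-n^j_{\xi'})\ge0\qquad\text{for }\xi\in\Sigma,\ \xi'\notin\overline\Sigma.
\end{equation}

Let $2\delta$ be the length of $\Sigma$ and $\varphi\in[0,\pi]$ the angle to be estimated. Replacing $\Psi$ by $-\Psi$ and $\Sigma$ by the complementary arc does not change $\varphi$, so we may assume $\delta\le\pi/2$. Suppose $\varphi\ge\varphi_0$.

If $\varphi\ge\delta$, then $\nu\notin\Sigma$. Choose $\xi$ close to the midpoint of $\Sigma$ and $\xi'\notin\overline\Sigma$ close to $\nu$, so that $|\xi-\xi'|\ge2S_0$. By \eqref{eq:m2} and $|n^j_\xi|,|n^j_{\xi'}|\le2$ we get $\nu\cdot(n^j_{\xi}-n^j_{\xi'})\le-0.01+4|\nu-\xi'|$. This contradicts \eqref{eq:sign}.

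If $\varphi<\delta$, the endpoints of $\Sigma$ have scalar products $\cos(\delta\pm\varphi)$ with $\nu$. These differ by $2\sin\delta\sin\varphi\ge2\sin^240^\circ>0.8$. Near the endpoints choose $\xi\in\Sigma$ and $\xi'\notin\overline\Sigma$ with $\nu\cdot(\xi-\xi')<-0.8$. Then \eqref{eq:m1} gives $\nu\cdot(n^j_\xi-n^j_{\xi'})\le\ell(\frac23-0.8)$, again contradicting \eqref{eq:sign}.
\end{proof}

\section{Nonexistence for all but one angle}

The two scalar factors in \eqref{eq:N}, regarded as functions of $s$, lead to exactly the two classes above.

\begin{proposition}\label{prop:potentials}
Let $\sigma_1=\beta/\varrho$, $\sigma_2=1/(\varrho\beta)$ and $V_i=(\sqrt{\sigma_i})_{ss}/\sqrt{\sigma_i}$. For all $\gamma>1$ and $s<0$,
\[ -0.144\le s^2V_1\le0\le s^2V_2\le0.25. \]
\end{proposition}
\begin{proof}
Put $m=M^2=1-\beta^2$ and $h=(2+(\gamma-1)m)/(\gamma+1)$, so $0<m\le h\le1$. Let a dot denote the derivative with respect to $T=-\frac{\gamma+1}2s$. By \eqref{eq:bernoulli},
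\[ \dot m=-\frac{2mh(1-m)}{\beta^3},\quad \dot h=-\frac{2mh(1-h)}{\beta^3},\quad
\frac{\dot\beta}\beta=\frac{mh}{\beta^3},\quad\frac{\dot\varrho}\varrho=\frac{m(h-m)}{\beta^3}. \]
Thus $L_i=\dot\sigma_i/\sigma_i$ is given by $L_1=m^2/\beta^3$ and $L_2=-m(2h-m)/\beta^3$. From $s^2V_i=T^2(\dot L_i/2+L_i^2/4)$ we find
\[ s^2V_1=-\frac{T^2m^2}{4\beta^6}\big(2h(4-m)-m^2\big),\qquad
s^2V_2=\frac{T^2m}{4\beta^6}\big(8h^2-2hm^2+m^3\big). \]
Both brackets are positive. The first is at most $h(8-2m-m^2)$, the second at most $8h^2$.

To bound $T$ consider $Q=\beta^3m^{-a}h^{-b}$, which vanishes at $T=0$ and has
\[ \dot Q=m^{-a}h^{-b}\big(3mh+2ah(1-m)+2bm(1-h)\big). \]
For $(a,b)=(\frac12,1)$ we get $\dot Q\ge(1+2m)/\sqrt m\ge\sqrt8$. Hence $T^2\le\beta^6/(8mh^2)$ and $s^2V_2\le\frac14$.

For $(a,b)=(\frac34,\frac12)$ the bracket in $\dot Q$ is $\frac12mh+\frac32h+m\ge3m^{1/2}h^{2/3}$, by the weighted inequality of arithmetic and geometric means. So $\dot Q\ge3m^{-1/4}h^{1/6}\ge3$. Hence $T^2\le\beta^6/(9m^{3/2}h)$ and
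\[ -s^2V_1\le\frac{\sqrt m\,(8-2m-m^2)}{36}. \]
The right side is largest at $m=4/5$, where it is less than $0.1432$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\gamma>1$ and let $B$ be a body with exactly two protruding corners, as in Section \ref{sec:assumptions}. There are $\hat M\in{]0,1]}$ and a continuous function $\hat\theta:{[0,\hat M[}\to\R$ with the following properties.
\begin{enumerate}
\item A nontrivial uniformly subsonic flow around $B$ with Mach number $M_\infty$ and direction $\theta_\infty$ at infinity exists if and only if
\[ 0<M_\infty<\hat M\qquad\text{and}\qquad\theta_\infty\equiv\hat\theta(M_\infty)\pmod\pi. \]
Up to $\vv\mapsto-\vv$ it is determined by $M_\infty$ alone.
\item The positive flow depends continuously on $M_\infty$. Its speed at each smooth boundary point is strictly increasing in $M_\infty$, and $\sup_\Omega M\to1$ as $M_\infty\nearrow\hat M$.
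\item Nontrivial incompressible flows with bounded velocity exist precisely for $\theta_\infty\equiv\hat\theta(0)\pmod\pi$, and $\hat\theta(0)$ is the mean of $\vartheta$ over $\partial\D$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions \ref{prop:rep} and \ref{prop:curve} the nontrivial flows are exactly $\pm w_t$ with $t>0$. Let $\psi_t$ be the stream function of $w_t$. We show that the continuous function $t\mapsto M_\infty(t)$ is locally injective. Assume not. Then there are $t_j\ne t_j'$, both converging to some $t>0$, with $M_\infty(t_j)=M_\infty(t_j')$. Write $\psi=\psi_t$.

\emph{Step 1: a solution of the linearized equation.}
The difference $\psi_{t_j}-\psi_{t_j'}$ solves \eqref{eq:difference} with a matrix $A_j$ converging uniformly to $\vg'(\nabla\psi)$. By Proposition \ref{prop:rep}(a) the $A_j\circ Z$ are uniformly H\"older on $\cD$. As in \eqref{eq:holder}, $|A_j-A_j(\infty)|\le C|\xx|^{-\eta}$ for large $|\xx|$, with $C$ and $\eta\in{]0,1[}$ independent of $j$. Fix $p>2/\eta$ and a large $R$.

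Let $u_j$ be a multiple of the difference and $\va_j=\nabla u_j(\infty)$. By Proposition \ref{prop:order} we can choose the multiple so that
\begin{equation}\label{eq:normal}
\pm\partial_nu_j\ge0\ \text{ on }\Sigma_\pm,\qquad|\va_j|+\max_{|\xx|=3R}|u_j|=1.
\end{equation}
By the maximum principle $|u_j|\le1$ for $|\xx|\le3R$, so $\nabla u_j$ is uniformly bounded on $\{R\le|\xx|\le2R\}$.

Let $\phi$ be smooth, zero for $|\xx|\le R$ and one for $|\xx|\ge2R$. Set $h_j=\phi\,(u_j-\va_j\cdot\xx)$. Then $\nabla h_j\in L^p(\R^2)$ by \eqref{eq:infinity}, and $\ndiv(A_j\nabla h_j)=\ndiv\mathbf f_j$ with $\mathbf f_j$ bounded in $L^p(\R^2)$. Indeed $\mathbf f_j$ is the sum of $-\phi(A_j-A_j(\infty))\va_j$, a bounded field supported in the annulus, and the gradient of the Newton potential of a bounded function supported there. The Calder\'on-Zygmund estimate for the constant matrix $A_j(\infty)$ gives
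\[ \|\nabla h_j\|_p\le C\big(\|\mathbf f_j\|_p+R^{-\eta}\|\nabla h_j\|_p\big), \]
with $C$ independent of $j$ and $R$. If $R$ was chosen large, $\|\nabla h_j\|_p$ is bounded. By Morrey's inequality $|h_j|\le C|\xx|^{1-2/p}$.

By $C^{1,\alpha}$ estimates \cite[Section 8.11]{gt}, a subsequence of $u_j$ converges to some $u$, in $C^1$ locally in $\Omega$ and up to smooth boundary points, and $\va_j\to\va$. By Caccioppoli's inequality the convergence is also weak in $H^1$ near $B$, so $u$ has zero boundary values in the $H^1$ sense. The limit satisfies \eqref{eq:normal} and
\[ \ndiv(\vg'(\nabla\psi)\nabla u)=0,\qquad u=\va\cdot\xx+o(|\xx|)\quad\text{at infinity}. \]
In particular $u\not\equiv0$. The vectors $\nabla\psi_{t_j}(\infty)$ and $\nabla\psi_{t_j'}(\infty)$ have equal length, so $\va_j$ is orthogonal to their sum. Hence $\va\perp\nabla\psi(\infty)$. In coordinates where $\vv_\infty=(q_\infty,0)$ we therefore have
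\begin{equation}\label{eq:perp}
\psi=\varrho_\infty q_\infty y+o(|\xx|),\qquad u=ax+o(|\xx|)\qquad\text{for some }a\in\R.
\end{equation}

\emph{Step 2: contradiction.}
Pass to the isothermal coordinate $\zeta=\chi(\xx)$ of the flow $\psi$. The map $\chi$ is a smooth diffeomorphism up to the smooth boundary points. This follows from Schauder theory and Hopf's lemma, since $\log|\chi|$ solves $\ndiv(N\nabla\log|\chi|)=0$ and vanishes on $\partial B$. By \eqref{eq:N},
\[ \ndiv(\sigma_1\nabla\psi)=0,\qquad\ndiv(\sigma_2\nabla u)=0\qquad\text{in }\D\setminus\{0\}. \]
Quasiconformal maps change Dirichlet integrals by bounded factors, so $\psi$ and $u$ are $H^1$ near $\partial\D$ with zero trace. The $\sigma_i$ are smooth positive functions of $w=\lambda E(\zeta)$, so they are H\"older on $\cD$, and $(1-|\zeta|)\nabla\sigma_i\to0$ at $\partial\D$ by Cauchy's estimate. By \cite[Section 8.11]{gt}, $\psi$ and $u$ belong to $C^1(\cD\setminus\{0\})$. Hence so do
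\[ \Psi_1=\sqrt{\sigma_1}\,\psi,\qquad\Psi_2=\sqrt{\sigma_2}\,u. \]

Since $s=\log|\lambda E|$ is harmonic in $\D$,
\[ \Delta_H\Psi_i=W_i\Psi_i,\qquad W_i=\frac{\Delta_H\sqrt{\sigma_i}}{\sqrt{\sigma_i}}=V_i(s)\,|\nabla_Hs|^2. \]
The flow is subsonic, so $s<0$, and Harnack's inequality gives $|\nabla_Hs|\le|s|$. By Proposition \ref{prop:potentials}, $W_1$ is of class I and $W_2$ is of class II. Also $W_i/(1-|\zeta|)^2$ is bounded near the images of smooth boundary points. Both $\Psi_i$ satisfy $\pm\partial_n\Psi_i\ge0$ on $f(\Sigma_\pm)$. By \eqref{eq:infinity} and \eqref{eq:perp}, their leading terms at $0$ are real multiples of $\Im(C_0/\zeta)$ and $\Re(C_0/\zeta)$ respectively. So their dipole vectors $\vb_1,\vb_2$ are orthogonal.

On the other hand, Proposition \ref{prop:dipole} shows that $\vb_1$ and $\vb_2$ are nonzero and make angles less than $40^\circ$ and $50^\circ$ with the midpoint of $f(\Sigma_+)$. This is a contradiction.

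\emph{Step 3: conclusion.}
A continuous locally injective function on an interval is strictly monotone. As $M_\infty(t)$ is positive and tends to $0$ with $t$, it is an increasing homeomorphism from $]0,\infty[$ onto some $]0,\hat M[$. Define $\hat\theta(M_\infty)=-\arg E(0)$, the mean of $\vartheta\circ f^{-1}$, for the corresponding flow. Define $\hat\theta(0)$ in the same way with $\mu=0$. By (Q3), $\hat\theta$ is continuous on $[0,\hat M[$. This proves claim 1.

Claim 2 follows from Propositions \ref{prop:order} and \ref{prop:curve}, since the faster of two positive flows has the larger $\Lambda$. For $\mu=0$ every $\lambda E\circ\chi$ is an incompressible flow with bounded velocity, and by Proposition \ref{prop:rep}(b) there are no others. This is claim 3.
\end{proof}

\section{Symmetric and unsymmetric bodies}

\begin{theorem}\label{th:symmetry}
Let $B$ be as in Theorem \ref{th:main} and symmetric across some line. Then $\hat\theta$ is constant, and it is the direction of the line through the two protruding corners. For any other direction at infinity no nontrivial uniformly subsonic flow exists.
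\end{theorem}
\begin{proof}
The two corners are distinct points of the plane, since their fluid angles add up to more than $2\pi$. A positive flow runs from one of them to the other along both sides of the body. Its mirror image is a flow with the same $M_\infty$.

If the reflection fixes both corners, they lie on the axis and the mirror image is positive. By Theorem \ref{th:main} it is the original flow, so $\vv_\infty$ is parallel to the axis. If the reflection exchanges the corners, the mirror image is the reversed flow. Then $\vv_\infty$ is perpendicular to the axis, as is the line through the corners.
\end{proof}

\begin{example}
Theorem \ref{th:symmetry} applies to flat plates, to circular arcs of zero thickness, and to convex lenses bounded by two circular arcs, among them the K\'arm\'an-Trefftz lenses of \cite{elling-two}. Each admits flows parallel to its chord for $0<M_\infty<\hat M$. None admits a nontrivial uniformly subsonic flow that is inclined to its chord, whatever the Mach number.
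\end{example}

Without mirror symmetry the incompressible problem does not decide the compressible one.

\begin{theorem}\label{th:varies}
There is a body with two protruding corners for which $\hat\theta$ is not constant. After a rotation it admits a nontrivial uniformly subsonic flow with horizontal $\vv_\infty$, but no nontrivial incompressible flow with bounded velocity and horizontal $\vv_\infty$.
\end{theorem}
\begin{proof}
For small $\delta>0$ let $E_0=1-\delta\zeta^2+i\delta\zeta^4$, and let $Z$ be the odd primitive of $(1-\zeta^{-2})/E_0$. Then $\frac d{dt}Z(e^{it})=-2\sin t/E_0(e^{it})$. The images of the two half circles are graphs over one $x$-interval, with slope angle
\[ \vartheta(t)=-\arg E_0(e^{it})=\delta(\sin2t-\cos4t)+O(\delta^2), \]
the error being measured in $C^1$.

If $t\in{]0,2\pi/3]}$ and $-t'<0$ give the same abscissa, then $t'=t(1+O(\delta))$. The slopes at these points differ by $2\delta\sin2t+O(\delta^2t)$. Integrating, the second point lies above the first by $\frac83\delta\sin^3t+O(\delta^2t^3)>0$. As $Z$ is odd, the graphs meet only at their endpoints. They form a clockwise Jordan curve with two outward cusps, and by the argument principle $Z$ maps $\D$ conformally onto its exterior. For this body $a_j=0$, the function $E$ belonging to $\mu=0$ is $E_0$, and $\hat\theta(0)=0$.

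For the positive flow with Mach number $M_\infty$ put $F=\log(w\circ Z)=\log\lambda+(\log E)\circ f$. On $\partial\D$ we have $\Im F=-\vartheta$, which has mean zero. Let $M_\infty\to0$. Eventually $f$ and $f^{-1}$ are uniformly H\"older with exponent $1/1.1$, by (Q2), and so is $\log E$. This gives $|(\log E)'\circ f|\le C(1-|\zeta|)^{-0.1}$. By (Q3) and dominated convergence, $(\log E)'\circ f\to E_0'/E_0$ and $f_\zeta\to1$ in $L^6(\D)$. Hence $F_\zeta\to E_0'/E_0$ in $L^3(\D)$. By \eqref{eq:beltrami}, $\mu/M_\infty^2\to\overline{E_0}^{\,2}/4$ uniformly.

The Cauchy-Pompeiu formula and $F_{\bar\zeta}=\mu F_\zeta\overline{Z'}/Z'$ now give
\[ \frac{\hat\theta(M_\infty)}{M_\infty^2}=\frac1{\pi M_\infty^2}\Im\int_\D\frac{F_{\bar\zeta}}\zeta\,dA
\ \longrightarrow\ \frac1{4\pi}\Im\int_\D\frac{\zeta E_0'}{1-\zeta^2}\;\overline{\Big(\frac{(1-\zeta^2)E_0}{\zeta^2}\Big)}\,dA. \]
The two factors, before conjugation, are
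\[ -2\delta\zeta^2+(4i-2)\delta\zeta^4+\dots\qquad\text{and}\qquad\zeta^{-2}-(1+\delta)+(1+i)\delta\zeta^2-i\delta\zeta^4. \]
By orthogonality of the powers of $\zeta$, the integral has imaginary part $\delta^2(2\pi/3-2\pi/5)$. Therefore
\[ \hat\theta(M_\infty)=\frac{\delta^2}{15}M_\infty^2+o(M_\infty^2). \]
For the second claim rotate the body by $-\hat\theta(M_\infty)$, with $M_\infty>0$ small, and apply Theorem \ref{th:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahlfors} L.~Ahlfors, \emph{Lectures on quasiconformal mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem{ab} L.~Ahlfors and L.~Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. \textbf{72} (1960), 385--404.

\bibitem{bergman} S.~Bergman, \emph{Two-dimensional subsonic flows of a compressible fluid and their singularities}, Trans. Amer. Math. Soc. \textbf{62} (1947), 452--498.

\bibitem{bers} L.~Bers, \emph{Existence and uniqueness of a subsonic flow past a given profile}, Comm. Pure Appl. Math. \textbf{7} (1954), 441--504.

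\bibitem{elling-survey} V.~Elling, \emph{Nonexistence of irrotational flow around solids with protruding corners}, arXiv:1611.10071.

\bibitem{elling-two} V.~Elling, \emph{Subsonic irrotational inviscid flow around certain bodies with two protruding corners}, arXiv:1702.01365.

\bibitem{elling-three} V.~Elling, \emph{Piecewise analytic bodies in subsonic potential flow}, arXiv:1804.02635.

\bibitem{fg} R.~Finn and D.~Gilbarg, \emph{Asymptotic behavior and uniqueness of plane subsonic flows}, Comm. Pure Appl. Math. \textbf{10} (1957), 23--63.

\bibitem{gt} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{lv} O.~Lehto and K.~Virtanen, \emph{Quasiconformal mappings in the plane}, 2nd ed., Springer, 1973.

\bibitem{pommerenke} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{shiffman} M.~Shiffman, \emph{On the existence of subsonic flows of a compressible fluid}, J. Rational Mech. Anal. \textbf{1} (1952), 605--652.

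\bibitem{theodorsen} T.~Theodorsen, \emph{On the theory of wing sections with particular reference to the lift distribution}, NACA Report 383, 1931.

\end{thebibliography}

\end{document}
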